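# A Short Proof of the Constant Rate Loss of Interference Alignment with Analog Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Ayach and Heath showed that interference alignment (IA) with analog channel feedback loses at most a constant in mean sum rate when feedback power is proportional to transmit power. In this paper we give a simpler proof that uses no property of alignment. For fixed filters, the sum rate is Lipschitz in the channel with a constant of order $\sqrt{\mathrm{SNR}}$. The channel estimate is within order $1/\sqrt{\mathrm{SNR}}$ of the true channel, both in value and in distribution, and the two factors cancel. The result holds at every SNR and for every method of computing linear precoders and combiners from the estimate. We also recover the explicit constant of the original analysis.

## I. Introduction

Interference alignment chooses precoders so that each receiver can null all unwanted streams [1]. The transmitters need channel state information (CSI) to do so. With analog feedback [2], they obtain it from uncoded transmissions of the channel coefficients. El Ayach and Heath [3, Theorem 2] proved that the resulting mean loss in sum rate stays bounded when feedback power scales with transmit power.

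The proof in [3] follows Jindal's analysis of the broadcast channel [4], which was also applied to analog feedback in [5]. It shows that the desired signal gain has the same exponential law under perfect and imperfect CSI. This takes an independence argument that depends on how the filters are computed. It then derives the covariance of the estimation error and uses the alignment equations to bound the leakage. The later analysis in [6] rests on the same lemma about the gain. The treatment of quantized feedback in [7] also bounds leakage and desired signal separately.

In this paper we replace these steps by two comparisons. Filters designed for the estimate perform almost as well on the true channel as they would on the estimate, because the rate is Lipschitz. Their mean performance on the estimate is almost the perfect-CSI rate, because the estimate is distributed almost like a true channel. The gain distribution, the error covariance and the alignment equations are never needed. The proof therefore also covers designs that use the direct channels, such as [8], and the boundary case $KN_t=N_r$, where the bound in [3] is infinite.

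The individual tools are standard. Insensitivity to channel errors of order $\mathrm{SNR}^{-1/2}$ appears in [4], [9]. The slope bound on the rate is used in [10] for a beam chosen to maximize rate, in which case it suffices alone. An IA solution need not maximize rate or vary continuously with the channel, so we add a comparison of distributions. That comparison is a weighted form of familiar total variation estimates for nearby Gaussians (see, e.g., [11]). Our contribution is the combination of the two, and all steps are proved below.

We use the following notation: $\mathbf A^*$ and $\mathbf A^\dagger$ are the conjugate transpose and pseudoinverse of $\mathbf A$; $\|\cdot\|$ is the Euclidean or operator norm; $\|\cdot\|_F$ is the Frobenius norm; $\mathcal{CN}$ is the circularly symmetric complex Gaussian law.

## II. System Model and Background

In this section we recall the model of [3] and define the rate loss.

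### A. Interference Channel Model

There are $K$ source–sink pairs, with $N_t$ antennas per source and $N_r$ per sink. Source $k$ divides power $P$ equally among $d_k$ streams, and the noise variance is $\sigma^2$. The $N_r\times N_t$ channels $\mathbf H_{i,k}$ from source $k$ to sink $i$ have i.i.d. $\mathcal{CN}(0,1)$ entries. We stack all entries into $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$ and write
$$N=K^2N_tN_r,\qquad D=\sum_k d_k,\qquad s=\sqrt P/\sigma .$$

A *design* $U$ consists of unit-norm precoding vectors $\mathbf f_k^\ell$ and unit-norm combiners $\mathbf w_i^m$. For a channel $\mathbf x\in\mathbb C^N$ with blocks $\mathbf X_{i,k}$, let $\mathbf a_{i,m}(\mathbf x)\in\mathbb C^D$ have entries
$$\frac{s}{\sqrt{d_k}}\,(\mathbf w_i^m)^*\mathbf X_{i,k}\mathbf f_k^\ell ,$$
indexed by $(k,\ell)$. Let $\mathbf a'_{i,m}(\mathbf x)$ be this vector without its desired entry $(i,m)$. With interference treated as noise, the sum of $\log_2(1+\mathrm{SINR})$ over all streams is
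$$R(\mathbf x,U)=\sum_{i,m}\Big[\log_2\big(1+\|\mathbf a_{i,m}(\mathbf x)\|^2\big)-\log_2\big(1+\|\mathbf a'_{i,m}(\mathbf x)\|^2\big)\Big]\ge 0. \tag{1}$$

### B. Interference Alignment

A *rule* is a Borel map $\Phi$ from channels to designs. Randomly initialized algorithms are included by conditioning on the initialization. An *IA rule* is one for which the design $\Phi(\mathbf x)$ satisfies
$$(\mathbf w_i^m)^*\mathbf X_{i,k}\mathbf f_k^\ell=0,\qquad (k,\ell)\ne(i,m), \tag{2}$$
almost surely for the inputs considered. When the rule is run on an estimate $\widehat{\mathbf h}$ in place of $\mathbf h$, the mean loss in sum rate is
$$\Delta R_{sum}=\mathbb E\,R\big(\mathbf h,\Phi(\mathbf h)\big)-\mathbb E\,R\big(\mathbf h,\Phi(\widehat{\mathbf h})\big).$$

## III. Interference Alignment with Analog Feedback

In this section we show that the feedback scheme applies a small random affine map to $\mathbf h$, and we deduce the main result.

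### A. Analog Feedback

Let $n=KN_t\ge N_r$. The reverse channel $\mathbf G_i$ from sink $i$ to all sources is $n\times N_r$, has i.i.d. $\mathcal{CN}(0,1)$ entries, and is independent of $\mathbf h$. The sinks use power $P_f$ to send $\tau_p\ge KN_r$ orthogonal pilot symbols and then $\tau_c\ge K^2N_t$ feedback symbols. Put
$$\epsilon=\frac{N_r\sigma^2}{\tau_pP_f},\qquad \eta=\frac{KN_tN_r\sigma^2}{\tau_cP_f}.$$

Training yields the MMSE decomposition $\mathbf G_i=\widehat{\mathbf G}_i+\widetilde{\mathbf G}_i$. The two parts are independent, with i.i.d. centered Gaussian entries of variances $1/(1+\epsilon)$ and $\epsilon/(1+\epsilon)$ respectively.

Sink $i$ then sends $\mathbf H_i=[\mathbf H_{i,1}\cdots\mathbf H_{i,K}]$. After despreading and scaling, the sources jointly observe $\mathbf G_i\mathbf H_i+\mathbf V_i$, where $\mathbf V_i$ is independent $n\times n$ noise with i.i.d. $\mathcal{CN}(0,\eta)$ entries. Their common least squares estimate is
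$$\widehat{\mathbf H}_i=\widehat{\mathbf G}_i^\dagger(\mathbf G_i\mathbf H_i+\mathbf V_i)=\mathbf H_i+\widehat{\mathbf G}_i^\dagger(\widetilde{\mathbf G}_i\mathbf H_i+\mathbf V_i). \tag{3}$$
In stacked form,
$$\widehat{\mathbf h}=\mathbf h+\mathbf A\mathbf h+\mathbf b ,$$
where $(\mathbf A,\mathbf b)$ is independent of $\mathbf h$ and
$$\theta:=\|\mathbf A\|+\|\mathbf b\|\le\sum_i\|\widehat{\mathbf G}_i^\dagger\|_F\big(\|\widetilde{\mathbf G}_i\|_F+\|\mathbf V_i\|_F\big).$$

We need only the mean size of $\theta$. Let $\mathbf z$ be the component of the $j$th column of $\sqrt{1+\epsilon}\,\widehat{\mathbf G}_i$ orthogonal to the other columns. The $j$th row of $\widehat{\mathbf G}_i^\dagger$ is then $\sqrt{1+\epsilon}\,\mathbf z^*/\|\mathbf z\|^2$. Given the other columns, $\mathbf z$ is standard Gaussian in dimension $n-N_r+1\ge1$. Hence $\mathbb E\|\mathbf z\|^{-1}\le\int_0^\infty t^{-1/2}e^{-t}dt=\sqrt\pi$. Summing over rows and using independence gives
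$$\mathbb E\,\theta\le\sqrt\pi\,KN_r\,n\big(\sqrt\epsilon+\sqrt{\eta(1+\epsilon)}\big).$$
If $P_f\ge P/\alpha$, then $\epsilon\le\alpha/s^2$ and $\eta\le\alpha N_r/s^2$. Therefore
$$\mathbb E\,\theta\le C_1/s\qquad\text{for } s\ge1, \tag{4}$$
where $C_1$ depends only on $K,N_t,N_r,\alpha$.

### B. Multiplexing Gain with Analog Feedback

A small affine perturbation of a Gaussian vector cannot greatly lower the mean of a nonnegative function, however irregular that function is.

**Lemma 1.** *Let $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$, let $\mathbf A,\mathbf b$ be deterministic, and let $\theta=\|\mathbf A\|+\|\mathbf b\|$. For every Borel function $\varphi\ge0$ of at most polynomial growth,*
$$\mathbb E\,\varphi(\mathbf h)-\mathbb E\,\varphi(\mathbf h+\mathbf A\mathbf h+\mathbf b)\le(2N+6)\,\theta\;\mathbb E\big[(1+\|\mathbf h\|)^2\varphi(\mathbf h)\big].$$

*Proof:* See Appendix A. ∎

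**Theorem 2.** *Fix $\alpha>0$ and let $P_f\ge P/\alpha$. There is a constant $C$, depending only on $K,N_t,N_r,D,\alpha$, such that $\Delta R_{sum}\le C$ for every $P>0$ and every rule $\Phi$. In particular, this holds for IA.*

*Proof:* The maps $\mathbf a_{i,m}$ and $\mathbf a'_{i,m}$ are linear with norm at most $s$, and $t\mapsto\ln(1+t^2)$ has slope at most $1$. Since $2/\ln2<3$, (1) gives, for every design $U$,
$$|R(\mathbf x,U)-R(\mathbf y,U)|\le3Ds\,\|\mathbf x-\mathbf y\|. \tag{5}$$
Let $\varphi(\mathbf x)=R(\mathbf x,\Phi(\mathbf x))$. Taking $\mathbf y=\mathbf 0$ in (5) gives $0\le\varphi(\mathbf x)\le3Ds\|\mathbf x\|$. For $s\le1$ we are done, because $\Delta R_{sum}\le\mathbb E\varphi(\mathbf h)\le3D\sqrt N$. For $s\ge1$,
$$\begin{aligned}
\Delta R_{sum}&=\big[\mathbb E\varphi(\mathbf h)-\mathbb E\varphi(\widehat{\mathbf h})\big]+\mathbb E\big[R(\widehat{\mathbf h},\Phi(\widehat{\mathbf h}))-R(\mathbf h,\Phi(\widehat{\mathbf h}))\big]\\
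&\overset{(a)}{\le}3Ds\,(2N+6)\,\mathbb E\theta\;\mathbb E(1+\|\mathbf h\|)^3+3Ds\;\mathbb E\theta\;\mathbb E(1+\|\mathbf h\|)\\
&\overset{(b)}{\le}3D(2N+7)\,C_1\,\mathbb E(1+\|\mathbf h\|)^3 .
\end{aligned}$$
In (a), the first term comes from Lemma 1, applied conditionally on $(\mathbf A,\mathbf b)$. The second comes from (5) and $\|\widehat{\mathbf h}-\mathbf h\|\le\theta(1+\|\mathbf h\|)$. Step (b) is (4). ∎

**Corollary 3.** *If a rule attains average multiplexing gain $D$ with perfect CSI, it does so with analog feedback whenever $P_f\ge P/\alpha$.*

*Proof:* Theorem 2 gives the lower bound. The upper bound holds because each stream's rate is at most $\log_2(1+s^2\|\mathbf h\|^2)$. ∎

This completes the proof of [3, Theorem 2]. The only properties of the rate used were nonnegativity, $R(\mathbf 0,U)=0$, and (5). The joint decoder simulated in [3, Section V] has them too. Its rate at each sink is a difference of two sums of $\log_2(1+t^2)$, taken over the singular values $t$ of matrices linear in the channel. Singular values are $1$-Lipschitz, so the proof applies with $KN_r$ in place of $D$.

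## IV. The Size of the Constant

The constant in Theorem 2 is large, since it must serve every rule. For IA, the proof in [3] gives the smaller value
$$B=\sum_i d_i\log_2\Big(1+\alpha c\Big(K-\frac1{d_i}\Big)\Big),\qquad c=\frac{N_tN_r}{KN_t-N_r}\Big(\frac{N_r^2}{\tau_p}+\frac{KN_tN_r(1+\epsilon)}{\tau_c}\Big).$$
In this section, which Theorem 2 does not need, we recover that value. Part (i) below uses Lemma 1 to extend it to general IA rules at high SNR. The leakage estimate and part (ii) follow the argument of [3] and are included for completeness.

**Theorem 4.** *Let $KN_t>N_r$ and $P_f=P/\alpha$, and let $\Phi$ be an IA rule.*

*(i) If $\Phi$ does not depend on $P$, then $\Delta R_{sum}\le B+o(1)$ as $P\to\infty$.*

*(ii) Suppose, as in [3, Appendix A], that each source's precoding vectors are orthonormal and depend only on the cross channels supplied to $\Phi$. Suppose also that $\mathbf w_i^m$ depends only on those channels and on the vectors $\mathbf X_{i,i}\mathbf f_i^\ell$, $\ell\ne m$. Then $\Delta R_{sum}\le B$ for every $P$.*

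*Proof:* Fix a stream $(i,m)$ and let $p=s^2/d_i$. Let $g(\mathbf x)=(\mathbf w_i^m)^*\mathbf X_{i,i}\mathbf f_i^m$ for the design $\Phi(\mathbf x)$. For the design $\Phi(\widehat{\mathbf h})$, whose vectors we mark with hats, let
$$\widehat g=(\widehat{\mathbf w}_i^m)^*\mathbf H_{i,i}\widehat{\mathbf f}_i^m,\qquad J=\|\mathbf a'_{i,m}(\mathbf h)\|^2 .$$
Write $\psi(t)=\log_2(1+\max(t,0)^2)$. Since $1+\mathrm{SINR}\ge(1+p|\widehat g|^2)/(1+J)$, Jensen's inequality bounds the stream's mean loss by
$$\log_2(1+\mathbb EJ)+\Lambda,\qquad \Lambda=\mathbb E\,\psi(\sqrt p\,|g(\mathbf h)|)-\mathbb E\,\psi(\sqrt p\,|\widehat g|).$$

The vector $\mathbf z$ of Section III-A satisfies $\mathbb E\|\mathbf z\|^{-2}=1/(n-N_r)$. The columns of $\widetilde{\mathbf G}_i\mathbf H_i+\mathbf V_i$ are independent of $\widehat{\mathbf G}_i$ and have covariance $\big(\frac{N_r\epsilon}{1+\epsilon}+\eta\big)\mathbf I_n$. Thus (3) gives
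$$\mathbb E\|\widehat{\mathbf H}_{i,k}-\mathbf H_{i,k}\|_F^2=\frac{N_tN_r\big(N_r\epsilon+\eta(1+\epsilon)\big)}{n-N_r}=\frac{\alpha c}{s^2}. \tag{6}$$
By (2), $J=\|\mathbf a'_{i,m}(\mathbf h-\widehat{\mathbf h})\|^2$. Bounding each entry with (6) gives $\mathbb EJ\le\alpha c(K-1/d_i)$. Summed over streams, these terms contribute $B$, so it remains to bound $\Lambda$.

For (i), fix $M>0$ and put $\chi(\mathbf x)=\psi(\sqrt p\,|g(\mathbf x)|-M)$ and $\xi=\sqrt p\,\|\widehat{\mathbf h}-\mathbf h\|$. The function $\psi$ is nondecreasing and $2$-Lipschitz, and $\sqrt p\,|\widehat g-g(\widehat{\mathbf h})|\le\xi$. Hence
$$\psi(\sqrt p\,|\widehat g|)\ge\chi(\widehat{\mathbf h})-2\max(\xi-M,0)\ge\chi(\widehat{\mathbf h})-2\xi^2/M .$$
By (6), $\mathbb E\xi^2\le K^2\alpha c$, so
$$\Lambda\le\mathbb E\big[\psi(\sqrt p\,|g(\mathbf h)|)-\chi(\mathbf h)\big]+\big[\mathbb E\chi(\mathbf h)-\mathbb E\chi(\widehat{\mathbf h})\big]+\frac{2K^2\alpha c}{M}.$$
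The first integrand lies in $[0,2M]$ and tends to zero pointwise as $P\to\infty$, so its mean tends to zero. The second term is at most $O(s^{-1}\log s)$, by Lemma 1, (4), and $\chi(\mathbf x)\le\log_2(1+s^2\|\mathbf x\|^2)$. Letting $P\to\infty$ and then $M\to\infty$ gives $\limsup\Lambda\le0$.

For (ii), condition on all $\widehat{\mathbf G}_k,\widetilde{\mathbf G}_k,\mathbf V_k$ and on the cross channels. This fixes the precoders and leaves the vectors $\mathbf H_{i,i}\widehat{\mathbf f}_i^\ell$ independent and standard Gaussian. By (3), $\widehat{\mathbf w}_i^m$ is a function of those with $\ell\neq m$. Hence $\widehat g\sim\mathcal{CN}(0,1)$. The same argument without estimation error gives $g(\mathbf h)\sim\mathcal{CN}(0,1)$, so $\Lambda=0$. ∎

## V. Conclusions

In this paper we derived the constant rate loss under analog feedback from a Lipschitz bound and a comparison of Gaussian densities. The proof shows that the phenomenon depends on the accuracy of the feedback and not on alignment. Like [3, Theorem 2], it assumes that all filters are computed from one shared estimate. It does not address sources that each work from a different estimate.

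## Appendix A: Proof of Lemma 1

If $\theta>1/2$, the right side is at least $\mathbb E\varphi(\mathbf h)$ and the claim is immediate. Let $\theta\le1/2$, so that $\mathbf y\mapsto\mathbf x=\mathbf y+\mathbf A\mathbf y+\mathbf b$ is invertible. From $\|\mathbf y\|-\|\mathbf x\|\le\theta(1+\|\mathbf y\|)$ we get $1+\|\mathbf y\|\le2(1+\|\mathbf x\|)$, and then
$$\|\mathbf y\|^2-\|\mathbf x\|^2\le2\theta(1+\|\mathbf x\|)\cdot3(1+\|\mathbf x\|).$$
Also $|\det(\mathbf I+\mathbf A)|^2\le(1+\theta)^{2N}\le e^{2N\theta}$. The densities $q_0$ of $\mathbf h$ and $q$ of $\mathbf h+\mathbf A\mathbf h+\mathbf b$ therefore satisfy
$$\frac{q(\mathbf x)}{q_0(\mathbf x)}=\frac{e^{\|\mathbf x\|^2-\|\mathbf y\|^2}}{|\det(\mathbf I+\mathbf A)|^2}\ge e^{-(2N+6)\theta(1+\|\mathbf x\|)^2}\ge1-(2N+6)\,\theta\,(1+\|\mathbf x\|)^2 .$$
Multiplying by $\varphi(\mathbf x)q_0(\mathbf x)\ge0$ and integrating proves the lemma. ∎
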